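\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}_*}
\newcommand{\I}{\mathcal{I}_*(W)}
\newcommand{\iR}{\mathcal{R}_{\mathsf{inv},*}}
\newcommand{\iRp}{\mathcal{R}^{+}_{\mathsf{inv},*}}
\newcommand{\iH}{\mathcal{H}^{\mathsf{red}}_{\mathsf{inv},*}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\dash}{\text{ --- }}
\newcommand{\us}{\underline{s}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
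\title{A short proof of the word properties\\ for twisted Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg found relations that span the primed involution words and the reduced
involution Hecke words of any twisted involution in a Coxeter group. His proofs
build on a word property due to Hansson and Hultman. We give a short proof of both
of Marberg's theorems that does not assume this word property, and recovers it
along the way. The main tool is a congruence for roots modulo a parabolic
subspace.
\end{abstract}

\section{Introduction}

Fix a Coxeter system $(W,S)$, and let $\cR(w)$ be the set of reduced words for
$w\in W$. If $s,t\in S$ are distinct and $st$ has finite order $m(s,t)$, then the
corresponding \defn{braid relation} is
\[
(\dash,\underbrace{s,t,s,\dots}_{m(s,t)\text{ letters}},\dash)\sim
(\dash,\underbrace{t,s,t,\dots}_{m(s,t)\text{ letters}},\dash).
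\]
Dashes in matching positions stand for the same, possibly empty, word, and all of
our relations are symmetric. By the \defn{word property} of Matsumoto and Tits
\cite[Thm.~3.3.1]{BB}, each $\cR(w)$ is a class of the equivalence relation
generated by the braid relations.

Now suppose that $*$ is an automorphism of $W$ of order at most two with $S^*=S$.
The triple $(W,S,*)$ is a \defn{twisted Coxeter system}, and the elements of
$\I:=\{z\in W: z^*=z^{-1}\}$ are its \defn{twisted involutions}. The role of
reduced words for such elements is played by \defn{involution words}, which go back
to Richardson and Springer \cite{RS}. To connect the involution words for $z$, one
needs more than the braid relations. Sufficient relations were found by Hu and Zhang
in classical types \cite{HZ1,HZ2}, by Marberg in finite and affine types
\cite{Mar17}, and, in a redundant form, by Hamaker, Marberg, and Pawlowski in
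general \cite{HMP}. Hansson and Hultman \cite{HH} then proved that it is always
enough to add relations that act at the start of a word and come from a short list
of finite parabolic subgroups.

The two main results of Marberg's article \cite{Mar} carry this over to larger sets
of words. One concerns \defn{primed involution words}, in which certain letters may
be marked, and which underlie crystals for Schur $Q$-functions. The other concerns
\defn{reduced involution Hecke words}, which need not have minimal length. We
reprove both results, for all twisted Coxeter systems, as
Theorems~\ref{primed-thm} and~\ref{hecke-thm}.

The only earlier proof that we know has two stages. First, Hansson and Hultman
decide when an involution word for $z$ can end in one side of a braid relation,
through a series of exchange arguments \cite[Lems.~3.2--3.6]{HH}, and deduce their
theorem. Second, Marberg analyzes by cases how primes interact with braid relations
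\cite[Prop.~4.2 and Lem.~5.1]{Mar}, and obtains each of his theorems by following a
chain of relations and repairing it at the first step that fails.

We shorten this in three ways. One congruence in the geometric representation,
equation \eqref{key-eq}, replaces both the exchange arguments and the analysis of
primes. Next, we run the induction directly on primed words, so there are no chains
to repair, and the theorem of Hansson and Hultman drops out on erasing the primes.
Finally, we observe that the relations for Hecke words generate a right congruence
for the Demazure product, which reduces the second theorem to a few lines. Our only
inputs are textbook facts about Coxeter groups and the basic length and rank
properties of twisted involutions.

Several of the ideas below are borrowed. The plan of sorting words by their last
letter and studying a graph on the descent set is from \cite{HH}, and is modeled on
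the usual proof of the word property. The linear involution that we attach to a
twisted involution is a standard tool; see Springer \cite{Spr} and Lusztig
\cite{Lus}. Our lemmas have counterparts in \cite{HH,Mar}, which we point out as
we go.

Section~\ref{prelim-sect} lists the facts that we assume, and
Section~\ref{init-sect} recalls the theorem of Hansson and Hultman.
Section~\ref{root-sect} introduces the congruence and applies it to descents.
Marberg's theorems are proved in Sections~\ref{primed-sect} and~\ref{hecke-sect}.

\section{Preliminaries}\label{prelim-sect}

Write $\ell$ for the length function of $W$ and
$\Des(w):=\{s\in S:\ell(ws)<\ell(w)\}$ for the set of (right) descents of $w$. For
$J\subseteq S$, set $W_J:=\langle J\rangle$ and
\[ {}^JW:=\{x\in W:\ell(sx)>\ell(x)\text{ for all }s\in J\}. \]
When $W_J$ is finite, $w_0^J$ denotes its longest element, which is an involution
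with descent set $J$.

Let $V$ be the geometric representation of $W$, with basis of simple roots
$\{\alpha_s:s\in S\}$, and let $V_J$ be the span of $\{\alpha_s:s\in J\}$. The
subgroup $W_J$ preserves $V_J$ and acts trivially on $V/V_J$. We use the following
standard facts, for which see \cite[Chs.~2 and 4]{BB} and \cite{Hum}.
\begin{itemize}
\item[(C1)] The nonzero coordinates of a root all have the same sign. One has
$s\in\Des(w)$ if and only if $w\alpha_s<0$, and $wsw^{-1}=t\in S$ if and only if
$w\alpha_s=\pm\alpha_t$. If $(s_1,\dots,s_n)$ is reduced, then the roots
$s_1\cdots s_k\alpha_{s_{k+1}}$ for $0\le k<n$ are positive and distinct. The only
roots on the line through $\alpha_s$ are $\pm\alpha_s$.
\item[(C2)] We have $W=W_J\,{}^JW$, and $\ell(gx)=\ell(g)+\ell(x)$ for $g\in W_J$
and $x\in{}^JW$.
\item[(C3)] If $J\subseteq\Des(w)$, then $W_J$ is finite and $ww_0^J$ has no
descent in $J$.
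\item[(C4)] The Coxeter graph of a finite Coxeter group has no cycles. If it is a
star with at least three vertices, then its type is $\mathsf{A}_3$,
$\mathsf{BC}_3$, $\mathsf{D}_4$, or $\mathsf{H}_3$. The longest element is central
in the last three types, but not in the first.
\end{itemize}

The \defn{Demazure product} $\circ$ is the associative operation on $W$ determined
by $s\circ s=s$ for $s\in S$ and $v\circ w=vw$ whenever
$\ell(vw)=\ell(v)+\ell(w)$. The formula
\[ z\cdot w:=(w^{-1})^*\circ z\circ w \]
defines a right action of the monoid $(W,\circ)$ on $\I$. For $z\in\I$, put
\[
\cB(z):=\{w\in W:1\cdot w=z\}
\quad\text{and}\quad
\iH(z):=\bigsqcup_{w\in\cB(z)}\cR(w).
\]
The elements of $\iH(z)$ are the \defn{reduced involution Hecke words} for $z$.
The shortest ones are the \defn{involution words} for $z$, and form a set
$\iR(z)$. Both sets are closed under the braid relations.

Let $\Com(z):=\{s\in S: zs=s^*z\}$. For $z\in\I$ and $s\in S$, define
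\[
z\us:=\begin{cases} zs&\text{if }s\in\Com(z),\\ s^*zs&\text{otherwise.}\end{cases}
\]
Then $z\us\in\I$ and $z\us\,\us=z$, and $s$ lies in $\Com(z)$ exactly when it lies
in $\Com(z\us)$. We need two facts about this operation
\cite[Lem.~3.4, Prop.~3.5, and Lem.~3.8]{Hul}.\footnote{The set $S$ is finite in
\cite{Hul}. This is no restriction, since each instance of these facts takes place
in $W_J$ for a finite set $J=J^*$.}
\begin{itemize}
\item[(T1)] The difference $\ell(z\us)-\ell(z)$ is $\pm1$ if $s\in\Com(z)$ and
$\pm2$ otherwise. It is negative exactly when $s\in\Des(z)$.
\item[(T2)] Each $z\in\I$ has the form $1\us_1\cdots\us_n$. If $\rho(z)$ is the
least possible $n$, then $\rho(z\us)=\rho(z)+1$ for all $s\notin\Des(z)$.
\end{itemize}
By (T1), we have $z\cdot s=z$ if $s\in\Des(z)$, and $z\cdot s=z\us$ otherwise.

It is convenient to view words as paths. Form a directed graph on $\I$ with an
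arrow $y\to y\us$ labeled $s$ for each $s\notin\Des(y)$. By (T2), all paths from
$1$ to $z$ have length $\rho(z)$, so their label sequences are exactly the words in
$\iR(z)$. Call the arrow $y\to y\us$ a \defn{commutation} if $s\in\Com(y)$, and
next to each commutation draw a second arrow, labeled by a new symbol $s'$. The
label sequences of the paths from $1$ to $z$ in the enlarged graph are the
\defn{primed involution words} for $z$, and form a set $\iRp(z)$.

Thus one arrow labeled $s$ enters $z$ for each $s\in\Des(z)$, and one labeled $s'$
enters $z$ for each $s\in\Des(z)\cap\Com(z)$. Both start at $z\us$, and no other
arrows enter $z$.

\begin{example}
Let $S=\{s,t\}$ with $m(s,t)=3$, let $*$ be trivial, and take $z=sts$. Then
$\iRp(z)$ consists of $(s,t)$, $(s',t)$, $(t,s)$, and $(t',s)$, while $\iH(z)$
consists of $(s,t)$, $(t,s)$, $(s,t,s)$, and $(t,s,t)$.
\end{example}

\section{Initial relations}\label{init-sect}

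Suppose that $J=J^*\subseteq S$ and $W_J$ is finite. The \defn{type} of $J$, and of
any relation attached to $J$ below, is the isomorphism class of $(W_J,J,*)$. We
name it by the Coxeter type of $W_J$, adding a left superscript $2$ exactly when
$*$ acts nontrivially on $J$. The types that matter here are
\begin{equation}\label{list-eq}
{}^2\mathsf{A}_3,\quad \mathsf{BC}_3,\quad \mathsf{D}_4,\quad \mathsf{H}_3,\quad
\mathsf{I}_2(n),\quad {}^2\mathsf{I}_2(n)\qquad(2\le n<\infty).
\end{equation}
The last two families account for every such $J$ with two elements.

\begin{definition}
The \defn{initial relations} attached to $J$ are $(a,\dash)\sim(b,\dash)$ for
$a,b\in\iR(w_0^J)$.
\end{definition}

\begin{theorem}[{Hansson and Hultman \cite[Thm.~1.2]{HH}}]\label{hh-thm}
For each $z\in\I$, the set $\iR(z)$ is a class of the equivalence relation
generated by the braid relations and the initial relations of the types
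\eqref{list-eq}.
\end{theorem}

We prove this in Section~\ref{primed-sect}, and make no use of it before then.

\section{Roots and descents}\label{root-sect}

Let $*$ act linearly on $V$ by $\alpha_s^*=\alpha_{s^*}$, so that
$(wv)^*=w^*v^*$. For $z\in\I$, define $\theta_z:V\to V$ by $\theta_zv:=(zv)^*$.
This map permutes the roots, and it is an involution because $z^*z=1$. By (C1),
\begin{equation}\label{dict-eq}
s\in\Des(z)\iff\theta_z\alpha_s<0,
\qquad
s\in\Com(z)\iff\theta_z\alpha_s=\pm\alpha_s.
\end{equation}
The map $\theta_{z\us}$ is either $\theta_zs$ or $s\theta_zs$. If $s\in K\subseteq S$,
then these two possibilities agree modulo $V_K$. By iterating, we get
\begin{equation}\label{key-eq}
\theta_{z\us_1\cdots\us_k}\,v\equiv\theta_z\,s_1\cdots s_k\,v\pmod{V_K}
\end{equation}
for all $s_1,\dots,s_k\in K$ and $v\in V$. The point of this congruence is that it
holds no matter which of the $k$ steps are commutations.

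Call $K\subseteq S$ \defn{$z$-stable} if $\theta_z$ preserves $V_K$. Unions and
intersections of $z$-stable sets are $z$-stable. We also note the following.
\begin{itemize}
\item[(P)] Let $K$ be $z$-stable. If $K\cap\Des(z)=\varnothing$, then $\theta_z$
permutes $\{\alpha_s:s\in K\}$. If $K\subseteq\Des(z)$, then $-\theta_z$ does so.
\end{itemize}
Indeed, the involution in question maps the cone spanned by these roots into, hence
onto, itself, and so permutes its extreme rays.

Say that distinct $s,t\in\Des(z)$ are \defn{linked} if some word in $\iR(z)$ ends
with an alternating word in $s$ and $t$ of length $m(s,t)$, a number which is
finite by (C3). Both alternating words then occur, because $\iR(z)$ is closed under
the braid relations. The next lemma is essentially one direction of
\cite[Lem.~3.6]{HH}.

\begin{lemma}\label{link-lem}
Let $z\in\I$. Distinct $s,t\in\Des(z)$ are linked if either
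\begin{itemize}
\item[(a)] the set $K=\{s,t\}$ is not $z$-stable, or
\item[(b)] $m(s,t)=2$ and $s\in\Com(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), we may assume by symmetry that $\theta_z\alpha_t\notin V_K$. Let
$(s_1,s_2,s_3,\dots)=(s,t,s,\dots)$ and $z_k=z\us_1\cdots\us_k$. It is enough to
show that $s_{k+1}\in\Des(z_k)$ for $0\le k<m(s,t)$, and this is given for $k=0$.
For $0<k<m(s,t)$, the root $\beta=s_1\cdots s_k\alpha_{s_{k+1}}\in V_K$ is positive
and differs from $\alpha_s$, so $\beta=p\alpha_s+q\alpha_t$ with $p\ge0$ and $q>0$.
As $\theta_z\alpha_s$ and $\theta_z\alpha_t$ are negative roots, $\theta_z\beta$
has a negative coordinate outside $K$. By \eqref{key-eq}, so does the root
$\theta_{z_k}\alpha_{s_{k+1}}$, and therefore $s_{k+1}\in\Des(z_k)$.

In case (b), we have $z\us=zs$ and $zs\alpha_t=z\alpha_t<0$, so $t\in\Des(z\us)$.
\end{proof}

The following statement plays the role of \cite[Lem.~3.8]{HH}. For Weyl groups,
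criteria of this kind appear in \cite{Spr}.

\begin{lemma}\label{long-lem}
If $z\in\I$ and $D=\Des(z)$ is $z$-stable, then $z=w_0^D$ and $D=D^*$.
\end{lemma}

\begin{proof}
By (C3), the element $x=zw_0^D$ has no descent in $D$. Let $r\in S\setminus D$.
The root $\theta_z\alpha_r$ is positive and, by stability, lies outside $V_D$.
Stability also gives
\[ (x\alpha_r)^*=\theta_zw_0^D\alpha_r\equiv\theta_z\alpha_r\pmod{V_D}, \]
so $x\alpha_r>0$. Thus $x$ has no descents, and $z=w_0^D$. It follows that
$z^*=z^{-1}=z$, whence $D^*=D$.
\end{proof}

Call $z\in\I$ \defn{exceptional} if $z=w_0^J$, where $J=J^*$ has type
$\mathsf{A}_1$ or one of the types \eqref{list-eq}. Part (a) of the next result is
due to Hansson and Hultman \cite[Lems.~3.8 and 3.9]{HH}.

\begin{proposition}\label{conn-prop}
Suppose that $z\in\I$ is neither $1$ nor exceptional.
\begin{itemize}
\item[(a)] The graph on $\Des(z)$ whose edges are the linked pairs is connected.
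\item[(b)] Every $s\in\Des(z)\cap\Com(z)$ is linked to another descent.
\end{itemize}
\end{proposition}

\begin{proof}
Let $D=\Des(z)$. If (a) fails, write $D=A\sqcup B$, where $1\le|A|\le|B|$ and no
$a\in A$ is linked to any $b\in B$. Every such pair $\{a,b\}$ is $z$-stable by
Lemma~\ref{link-lem}(a). Hence so is $D$, and Lemma~\ref{long-lem} gives $z=w_0^D$
and $D=D^*$. Since $z$ is not exceptional, $|D|\ne2$, so $B$ contains two distinct
elements $b_1,b_2$.

For $a\in A$ and $b\in B$, the map $-\theta_z$ permutes $\{\alpha_a,\alpha_b\}$ by
(P). It fixes both roots, because $\{a\}=\{a,b_1\}\cap\{a,b_2\}$ is $z$-stable.
Therefore $D\subseteq\Com(z)$, which means that $*$ acts on $D$ as conjugation by
$w_0^D$. Lemma~\ref{link-lem}(b) now shows that every $a\in A$ is adjacent to every
$b\in B$ in the Coxeter graph of $W_D$. Having no cycles, this graph must be a
star. By (C4), the type of $D$ is ${}^2\mathsf{A}_3$, $\mathsf{BC}_3$,
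$\mathsf{D}_4$, or $\mathsf{H}_3$, a contradiction.

Given (a), part (b) can fail for $s$ only if $D=\{s\}$. But then $D$ is $z$-stable
by \eqref{dict-eq}, so Lemma~\ref{long-lem} shows that $z=s=s^*$ is exceptional.
\end{proof}

\section{Primed words}\label{primed-sect}

Let $s,t\in S$ be distinct with $m=m(s,t)<\infty$. Write $\bu=(t,s,t,\dots)$ for
the alternating word with $m-1$ letters, and set $r=s$ if $m$ is even and $r=t$ if
$m$ is odd. The two sides of the braid relation are then $(s,\bu)$ and $(\bu,r)$.
If one of them labels a path from $y$ to $z$, then so does the other, as one sees
by prepending a word in $\iR(y)$. The next lemma is the part of
\cite[Lem.~5.1]{Mar} that we need.

\begin{lemma}\label{slide-lem}
If $(s,\bu)$ and $(\bu,r)$ label paths from $y$ to $z$, then $s\in\Com(y)$ if and
only if $r\in\Com(z)$.
\end{lemma}

\begin{proof}
Let $K=\{s,t\}$, and suppose first that $K$ is $y$-stable. Neither $s$ nor $t$ is a
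descent of $y$, so $yKy^{-1}=K^*$ by (P) and (C1). Then $z\in W_{K^*}yW_K=yW_K$,
so $\ell(z)\le\ell(y)+m$. By (T1), all $m$ arrows of each path are commutations,
and both conditions hold.

Suppose instead that $K$ is not $y$-stable, and let $\Delta=w_0^K$. By
\eqref{key-eq} we have $\theta_z\equiv\theta_y\Delta$ modulo $V_K$, so $K$ is not
$z$-stable either. If a linear involution $\theta$ does not preserve the plane
$V_K$, then a root $\alpha\in V_K$ has $\theta\alpha\in V_K$ only when
$\theta\alpha=\pm\alpha$, since otherwise $\alpha$ and $\theta\alpha$ would span
$V_K$. Finally, $s\Delta=\Delta r$ gives $\Delta\alpha_r=\pm\alpha_s$. Therefore
\[
s\in\Com(y)\iff\theta_y\alpha_s\in V_K\iff\theta_z\alpha_r\in V_K
\iff r\in\Com(z).\qedhere
\]
\end{proof}

The relations introduced in \cite[\S5]{Mar} can be written as follows.

\begin{definition}
The \defn{primed braid relations} are, for all $s,t,\bu,r$ as above,
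\begin{align}
(\dash,s,\bu,\dash)&\sim(\dash,\bu,r,\dash),\label{pb1}\\
(\dash,s',\bu,\dash)&\sim(\dash,\bu,r',\dash),\label{pb2}\\
(\dash,s',t',\dash)&\sim(\dash,t',s',\dash)\quad\text{if }m(s,t)=2.\label{pb3}
\end{align}
If $J=J^*\subseteq S$ and $W_J$ is finite, then the \defn{primed initial relations}
attached to $J$ are $(a,\dash)\sim(b,\dash)$ for $a,b\in\iRp(w_0^J)$.
\end{definition}

\begin{theorem}[{Marberg \cite[Thm.~5.4]{Mar}}]\label{primed-thm}
For each $z\in\I$, the set $\iRp(z)$ is a class of the equivalence relation
generated by the primed braid relations and the primed initial relations of type
$\mathsf{A}_1$ and of the types \eqref{list-eq}.
\end{theorem}

\begin{proof}
The relations preserve $\iRp(z)$ because each of them replaces a subpath by another
path with the same endpoints. This is clear for primed initial relations, was noted
above for \eqref{pb1}, and follows for \eqref{pb2} from Lemma~\ref{slide-lem}. For
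\eqref{pb3}, apply the lemma twice, exchanging the roles of $s$ and $t$.

We show that all words in $\iRp(z)$ are equivalent by induction on $\ell(z)$. If
$z=1$ there is only the empty word, and if $z$ is exceptional then any two words
differ by one primed initial relation. Assume that $z$ is neither.

Two words in $\iRp(z)$ with the same last letter, $s$ or $s'$, arise by appending
that letter to words in $\iRp(z\us)$. They are equivalent by induction, since our
relations remain valid when a letter is appended. Write $[s]$ or $[s']$ for the
class that contains them.

Let $s$ and $t$ be linked, and choose a word in $\iR(z)$ that ends with the
$m(s,t)$ alternating letters $(\dots,t,s)$. Relation \eqref{pb1} turns it into a
word ending in $t$, so $[s]=[t]$. If $s\in\Com(z)$, then we may first prime the
last letter and apply \eqref{pb2} instead, so also $[s']=[t]$. By
Proposition~\ref{conn-prop}, these equalities identify all of the classes.
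\end{proof}

\begin{proof}[Proof of Theorem~\ref{hh-thm}]
The given relations preserve $\iR(z)$. Join two words of this set by a chain of
relations from Theorem~\ref{primed-thm}, and erase all primes. Steps of type
$\mathsf{A}_1$ become trivial, and every other step becomes a braid relation or an
initial relation of one of the types \eqref{list-eq}.
\end{proof}

The same induction shows that few of the relations of rank three and four are
needed. For each $J$ of type ${}^2\mathsf{A}_3$, $\mathsf{BC}_3$, $\mathsf{D}_4$,
or $\mathsf{H}_3$, choose $a,b\in\iR(w_0^J)$ such that $a$ ends in the center $c$
of the Coxeter graph and $b$ ends in a leaf. Form $a'$ from $a$ by priming its last
letter.

\begin{corollary}
Theorem~\ref{primed-thm} remains true if, for each such $J$, the only primed
initial relations retained are $(a,\dash)\sim(b,\dash)$ and
$(a,\dash)\sim(a',\dash)$.
\end{corollary}

The explicit list in \cite[Thm.~5.6]{Mar} uses three relations for each such $J$.

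\begin{proof}
Only the inductive step for $z=w_0^J$ changes. Here $\Des(z)=J\subseteq\Com(z)$.
There are at least two leaves, and any two are linked by Lemma~\ref{link-lem}(b).
So the classes $[s]$ and $[s']$ coincide as $s$ ranges over the leaves. The two
retained relations identify this class with $[c]$ and $[c']$.
\end{proof}

\section{Hecke words}\label{hecke-sect}

For the sets $\iH(z)$, Marberg restricts what may follow the altered prefix, so
that all words involved are reduced.

\begin{definition}
If $J=J^*\subseteq S$ and $W_J$ is finite, then the \defn{initial Hecke relations}
attached to $J$ are $(a,c)\sim(b,c)$, where $a,b\in\iH(w_0^J)$ and $c\in\cR(x)$ for
some $x\in{}^JW$.
\end{definition}

\begin{theorem}[{Marberg \cite[Thm.~6.4]{Mar}}]\label{hecke-thm}
For each $z\in\I$, the set $\iH(z)$ is a class of the equivalence relation
generated by the braid relations and the initial Hecke relations of the types
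\eqref{list-eq}.
\end{theorem}

The last paragraph of the proof is the easy argument that Marberg uses for words
that need not be reduced \cite[Prop.~6.1]{Mar}. Property \eqref{cong-eq} is what
lets us apply it to reduced words.

\begin{proof}
Let $J$ have one of the types \eqref{list-eq}. Then $\cB(w_0^J)\subseteq W_J$,
since a Demazure product lies in $W_J$ only if its factors do. Let $\approx$ be the
equivalence relation on $W$ generated by
\[ ux\approx vx\qquad\text{for all such $J$, all $u,v\in\cB(w_0^J)$, and all }
x\in{}^JW. \]
By (C2) and the word property of Matsumoto and Tits, the theorem says that each
$\cB(z)$ is a class of $\approx$. These sets are preserved by $\approx$, since
$1\cdot(ux)=w_0^J\cdot x=1\cdot(vx)$.

We claim that $\approx$ is a right congruence for the Demazure product:
\begin{equation}\label{cong-eq}
w_1\approx w_2\quad\Longrightarrow\quad w_1\circ s\approx w_2\circ s
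\qquad\text{for all }s\in S.
\end{equation}
It suffices to treat a generating pair $ux\approx vx$. Write $x\circ s=g\tilde x$
with $g\in W_J$ and $\tilde x\in{}^JW$. By (C2) and associativity,
$(ux)\circ s=(u\circ g)\tilde x$ and $(vx)\circ s=(v\circ g)\tilde x$. This is
again a generating pair, because $w_0^J\cdot g=w_0^J$.

By Theorem~\ref{hh-thm}, the Demazure products of the words in $\iR(z)$ all lie in
one class $C_z$ of $\approx$. Indeed, braid relations do not change the product,
and initial relations do not change its class, by \eqref{cong-eq} applied
repeatedly to a generating pair with $x=1$.

Next, $C_y\circ s\subseteq C_{y\cdot s}$ for all $y\in\I$ and $s\in S$. By
\eqref{cong-eq}, we need only check this on one element of $C_y$. If
$s\notin\Des(y)$, take the product of any word in $\iR(y)$; appending $s$ to this
word gives a word in $\iR(y\cdot s)$. If $s\in\Des(y)$, take the product $w$ of a
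word in $\iR(y)$ that ends in $s$; then $w\circ s=w$ and $y\cdot s=y$. Starting
from $1\in C_1$, induction on length now gives $w\in C_{1\cdot w}$ for every
$w\in W$. Hence $\cB(z)=C_z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{HMP} Z. Hamaker, E. Marberg, and B. Pawlowski, Involution words II: braid
relations and atomic structures, \emph{J. Algebraic Combin.} \textbf{45} (2017),
701--743.

\bibitem{HH} M. Hansson and A. Hultman, A word property for twisted involutions in
Coxeter groups, \emph{J. Combin. Theory Ser. A} \textbf{161} (2019), 220--235.
Numbering as in arXiv:1704.08329.

\bibitem{HZ1} J. Hu and J. Zhang, On involutions in symmetric groups and a
conjecture of Lusztig, \emph{Adv. Math.} \textbf{287} (2016), 1--30.

\bibitem{HZ2} J. Hu and J. Zhang, On involutions in Weyl groups, \emph{J. Lie
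Theory} \textbf{27} (2017), 671--706.

\bibitem{Hul} A. Hultman, The combinatorics of twisted involutions in Coxeter
groups, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2787--2798.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Lus} G. Lusztig, A bar operator for involutions in a Coxeter group,
\emph{Bull. Inst. Math. Acad. Sinica (N.S.)} \textbf{7} (2012), 355--404.

\bibitem{Mar17} E. Marberg, Braid relations for involution words in affine Coxeter
groups, arXiv:1703.10437.

\bibitem{Mar} E. Marberg, Extending a word property for twisted Coxeter systems,
arXiv:2108.12020.

\bibitem{RS} R. W. Richardson and T. A. Springer, The Bruhat order on symmetric
varieties, \emph{Geom. Dedicata} \textbf{35} (1990), 389--436.

\bibitem{Spr} T. A. Springer, Some results on algebraic groups with involutions, in
\emph{Algebraic groups and related topics}, Adv. Stud. Pure Math. \textbf{6}
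(1985), 525--543.

\end{thebibliography}

\end{document}
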